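\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tb}{tb}

\begin{document}

\title{Symplectic fillings of lens spaces up to symplectomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the minimal symplectic fillings of every tight contact structure on every lens space up to symplectic deformation and up to symplectomorphism of completions, and the Stein fillings up to Stein deformation. Etnyre--Roy and Christian--Li classified these fillings up to diffeomorphism. The deformation classes are indexed by an explicit set of null sequences. Within one of them the only invariant is the cohomology class of the symplectic form, modulo a finite group. Diffeomorphic Stein fillings of a contact lens space turn out not to be always deformation equivalent. We also determine which contact lens spaces arise by Legendrian surgery on a knot in the standard $S^3$, disproving the answer conjectured by Etnyre and Roy.
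\end{abstract}

\maketitle

\section{Introduction}

Lens spaces have been the main test case for the classification of symplectic fillings. Eliashberg \cite{El} treated $S^3$. McDuff \cite{McD} treated the universally tight structure on $L(p,1)$, whose Stein fillings Hind \cite{Hi} later classified up to Stein deformation. For the universally tight structure on an arbitrary $L(p,q)$, Lisca \cite{Li} found all minimal fillings up to diffeomorphism, and work of Bhupal and Ono \cite{BO} makes this a classification up to symplectic deformation.

The virtually overtwisted structures took longer. Special families were handled by Plamenevskaya and Van Horn-Morris \cite{PV}, Kaloti \cite{Ka} and Fossati \cite{Fo}. Then Etnyre and Roy \cite{ER}, and independently Christian and Li \cite{CL}, used a decomposition theorem of Menke \cite{CM} to describe the minimal fillings of all tight lens spaces up to diffeomorphism. Later work on these fillings, such as \cite{AMP,Fu,FP,GS}, has also concerned their smooth topology.

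Etnyre and Roy observed in \cite[Section~2.6]{ER} that their argument would give a symplectic classification in some cases if rational unknots were Legendrian simple, and Min \cite{Min} has since proved that they are. Two problems remain. One smooth filling usually comes from many decompositions, and one must decide which of the resulting symplectic structures agree. Also, a filling need not be exact, so its deformation class does not determine it up to symplectomorphism. In this paper we solve both problems for all tight lens spaces.

Throughout, contact structures are cooriented, diffeomorphisms preserve orientation, and a \emph{filling} is a strong symplectic filling. Two fillings are \emph{deformation equivalent} if some diffeomorphism between them makes their symplectic forms homotopic through fillings. They are \emph{symplectomorphic} if there is a symplectomorphism of their completions that preserves the Liouville forms outside a compact set.

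\subsection{Consequences of the classification}
The classification needs some notation, so we first give three results that follow from it. The first says that a minimal filling has no symplectic invariants beyond the obvious ones.

\begin{theorem}\label{torelli}
Let $(W,\omega)$ and $(W',\omega')$ be minimal fillings of tight contact structures $\xi$ and $\xi'$ on lens spaces. They are deformation equivalent if and only if there is a diffeomorphism $f\colon W\to W'$ with $f_*\xi$ isotopic to $\xi'$. They are symplectomorphic if and only if there is such an $f$ with $f^*[\omega']=[\omega]$.
\end{theorem}

The condition on the boundary cannot be dropped, even when $\xi=\xi'$. This is in contrast with the universally tight case.

\begin{theorem}\label{exotic}
Let $\xi$ be a tight contact structure on $L(p,q)$. If $q^2\not\equiv1 \pmod p$, then diffeomorphic minimal fillings of $\xi$ are deformation equivalent. If $q^2\equiv 1\pmod p$, then each diffeomorphism type contains at most two deformation classes. There is a tight contact structure on $L(40,11)$ with two diffeomorphic Stein fillings that are not deformation equivalent.
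\end{theorem}

We can also say exactly when a single Legendrian surgery produces a given lens space.

\begin{theorem}\label{surgery}
A contact structure $\xi$ on $L(p,q)$, $p>1$, is the result of Legendrian surgery on a knot in $(S^3,\xi_{std})$ if and only if at least one of the following holds.
\begin{enumerate}
\item It is the result of Legendrian surgery on a Legendrian $(s,-t)$--torus knot with $\tb=-st$, for coprime $s,t\geq1$. (This includes all Legendrian unknots.)
\item It is universally tight and $p$ divides $q^2+q+1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Etnyre and Roy conjectured in \cite[Section~1.1]{ER} that the only examples are those in (1) and the universally tight structures on $L(3n^2+3n+1,3n+1)$. The latter form a small part of (2). For instance, $L(39,16)$ satisfies (2) and is not on their list, so the conjecture is false. The lens spaces in (2) are those given by Berge's knots on the fiber of the trefoil \cite{Be}, and that description suggested our construction.
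\end{remark}

\subsection{The classification of symplectic fillings}\label{statement}
Fix $L=L(p,q)$, the result of $-p/q$ surgery on the unknot, with $0<q<p$. Write
\[
\frac{p}{p-q}=[b_1,\ldots,b_m]=b_1-\cfrac{1}{b_2-\cdots},\qquad b_j\geq2,
\]
and put $\bb=(b_1,\ldots,b_m)$. Every tight contact structure on $L$ is described by a sequence of signs $\eps=(\eps_1,\ldots,\eps_{m-1})$, and we denote it by $\xi_\eps$. These are the signs of the stabilizations in the usual Legendrian chain of unknots, read in order. The sequence is unique up to \emph{shuffles}, which exchange $\eps_{j-1}$ and $\eps_j$ when $b_j=2$. See Section~\ref{layers}.

A filling of $\xi_\eps$ will come with an identification of its boundary with $L$ that makes the contact structure isotopic to $\xi_\eps$. An equivalence of fillings is \emph{rel $L$} if the map it induces on $L$ is smoothly isotopic to the identity.

Given integers $\bn=(n_1,\ldots,n_m)$, define
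\[
r_0=0,\qquad r_1=1,\qquad r_{j+1}=n_jr_j-r_{j-1}.
\]
We call $\bn$ \emph{null} if $r_1,\ldots,r_m>0$ and $r_{m+1}=0$. Consecutive $r_j$ are coprime, so then $r_m=1$. Let $\BZ_{p,q}$ be the set of null sequences with $n_j\leq b_j$ for all $j$. For $\bn\in\BZ_{p,q}$ put $\bd=\bb-\bn$. Lisca's manifold $W_\bn$ has boundary $L$. It is built from $S^1\times D^3$ by attaching, for each $j$, $d_j$ parallel $2$--handles that run $r_j$ times over the $1$--handle.

We call $\bn$ \emph{compatible} with $\eps$ if
\[
r_j=1\quad\text{whenever}\quad \eps_{j-1}\neq\eps_j,
\]
and we write $\BZ_{p,q}(\eps)$ for the set of compatible elements of $\BZ_{p,q}$.

\begin{theorem}\label{deform}
For each $\bn\in\BZ_{p,q}(\eps)$ there is a Stein structure on $W_\bn$ that fills $\xi_\eps$, and every minimal filling of $\xi_\eps$ is deformation equivalent rel $L$ to exactly one of these. If the filling is Stein or Liouville, the equivalence can be taken to be a Stein or Liouville deformation, respectively.
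\end{theorem}

A class $\ba\in H^2(W_\bn;\R)$ is given by a real number $a_{j,s}$ for each $2$--handle, where $1\leq s\leq d_j$, modulo the substitutions $a_{j,s}\mapsto a_{j,s}+tr_j$ with $t\in\R$. The group $S_\bd=S_{d_1}\times\cdots\times S_{d_m}$ acts on these classes by permuting the second index. By Theorem~\ref{deform}, a minimal filling $(W,\omega)$ of $\xi_\eps$ has a sequence $\bn$, and an equivalence rel $L$ with $W_\bn$ carries $[\omega]$ to a class $\ba$.

\begin{theorem}\label{main}
The assignment $(W,\omega)\mapsto(\bn,\ba)$ is a bijection
\[
\frac{\{\text{minimal fillings of }\xi_\eps\}}{\text{symplectomorphism rel }L}\ \longrightarrow\ \coprod_{\bn\in\BZ_{p,q}(\eps)}H^2(W_\bn;\R)/S_{\bb-\bn}.
\]
In particular, $\xi_\eps$ has exactly $|\BZ_{p,q}(\eps)|$ exact fillings up to symplectomorphism rel $L$.
\end{theorem}

The boundary identification is easily removed. Call $(\eps,\bn,\ba)$ the \emph{label} of the filling, where $\eps$ is taken up to shuffles and $\ba$ up to $S_\bd$. A bar denotes reversal of the index $j$.

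\begin{corollary}\label{unmarked}
Two minimal fillings of tight contact structures on $L(p,q)$ are symplectomorphic if and only if their labels are related by a composition of the maps
\[
(\eps,\bn,\ba)\mapsto(-\eps,\bn,-\ba)\qquad\text{and}\qquad(\eps,\bn,\ba)\mapsto(-\overline\eps,\overline\bn,\overline\ba),
\]
where the second is allowed only if $q^2\equiv1\pmod p$. The same statement with $\ba$ omitted holds for deformation equivalence.
\end{corollary}

\begin{remark}
When comparing Theorem~\ref{deform} with the list in \cite[Section~1.2]{ER}, one should allow the set of unknots removed there to meet an inconsistent sub-chain more than once. For example, take $p/q=[5,2,3,3,2,5]$ and $\eps=(+,+,+,-,+,-,-,-)$. The compatible sequence $(2,2,1,4,2,4,1,2,2)$ gives a filling with second Betti number $2$, and it comes from removing both unknots of framing $-3$.
\end{remark}

\begin{remark}
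Theorem~\ref{main} does not treat blowups. We also do not address the finer equivalence relation in which the boundary map must be \emph{contact} isotopic to the identity.
\end{remark}

For constant $\eps$, Theorem~\ref{deform} is essentially contained in \cite{Li,BO,LVW2}, and we use that case. The strategy of cutting along mixed tori is from \cite{ER,CL}, and our Stein structures generalize the description of Lisca's fillings by Legendrian torus knots in \cite[Section~2.8]{ER}. What we add is a family of Stein models, defined for all signs, that is closed under the gluing in Menke's theorem. This is why different decompositions give the same symplectic manifold. To pass from deformations to symplectomorphisms we apply Thurston's construction of symplectic forms \cite{Th} to Wendl's holomorphic foliations \cite{We}, in the spirit of Lisi, Van Horn-Morris and Wendl \cite{LVW1,LVW2}.

\section{Contact structures on lens spaces and model fillings}

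Sections~\ref{layers} and~\ref{known} collect the results we need on contact structures and on fillings. We build the model fillings in Section~\ref{models} and study their homology in Section~\ref{homology}.

\subsection{Layered contact structures}\label{layers}
Let $\bc=(c_1,\ldots,c_m)$ be integers, with $m\geq 1$, and let $\eps\in\{\pm\}^{m-1}$. Choose $u_0,u_1\in H_1(T^2)=\Z^2$ with $\det(u_0,u_1)=1$, and set $u_{j+1}=c_ju_j-u_{j-1}$. Orient $T^2\times\R$ so that dividing curves turn from $u_j$ toward $u_{j+1}$ as the last coordinate increases. Define the contact manifold
\[
Y(\bc,\eps)=V_-\cup_{T_1}B_1\cup_{T_2}\cdots\cup_{T_{m-1}}B_{m-1}\cup_{T_m}V_+
\]
as follows. Each $T_j$ is a convex torus in standard form with two dividing curves parallel to $u_j$. Each $B_j$ is the basic slice whose relative Euler class is dual to $\eps_j(u_{j+1}-u_j)$. The solid tori $V_-$ and $V_+$ have meridians $u_0$ and $u_{m+1}$, and they are standard neighborhoods of Legendrian knots $K_-$ and $K_+$. By \cite{Gi,Ho} these data determine $Y(\bc,\eps)$, with its decomposition, up to contactomorphism. We call the decomposition a \emph{layering}. The manifolds $Y((0))$ and $Y((1))$ are the tight $S^1\times S^2$ and $S^3$.

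Write $\one_j$ for the $j$th basis vector of $\Z^m$, and put $t_u(z)=z+\det(u,z)u$. We use the following standard facts \cite{Ho}.
\begin{enumerate}
\item[(L1)] If $1<j<m$, $c_j=1$ and $\eps_{j-1}=\eps_j$, then $B_{j-1}\cup B_j$ is a basic slice of the same sign. So we may forget $T_j$, which lowers $c_{j-1}$ and $c_{j+1}$ by one.
\item[(L2)] If $m>1$ and $c_m=1$, then $B_{m-1}\cup V_+$ is a standard neighborhood of a Legendrian knot, for either sign $\eps_{m-1}$. So we may forget $T_m$, which lowers $c_{m-1}$ by one. Conversely, stabilizing $K_+$ inside $V_+$ refines the layering in this way. The same holds at $V_-$.
\item[(L3)] If $1<j<m$ and $c_j=2$, then $T_j$ can be moved inside $B_{j-1}\cup B_j$ so as to exchange $\eps_{j-1}$ and $\eps_j$.
\item[(L4)] Legendrian surgery on a Legendrian divide of a parallel copy of $T_j$ turns $Y(\bc,\eps)$ into $Y(\bc+\one_j,\eps)$. It replaces $u_i$ by $t_{u_j}(u_i)$ for $i>j$.
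\end{enumerate}
Statement (L4) is local, so it can be checked in $Y((1))$. There the surgered $T^2\times I$ lies in the tight $L(2,1)$ and has equal boundary slopes, so it is again an invariant neighborhood of a convex torus.

A layering can be \emph{relabeled} in two ways. Replacing each $u_j$ by $-u_j$ changes $(\bc,\eps)$ to $(\bc,-\eps)$. Reversing the order of the layers and the orientation of $T^2$, and replacing $u_j$ by $u_{m+1-j}$, changes it to $(\overline\bc,-\overline\eps)$.

For $\bc=\bb$ we write $w_j$ in place of $u_j$. Then $w_0,\ldots,w_{m+1}$ is a minimal path in the Farey graph, the numbers $\det(w_0,w_j)$ are strictly increasing, and
\begin{equation}\label{meridian}
w_{m+1}=pw_1-(p-q)w_0.
\end{equation}
We identify $L$ with $T^2\times I$ with the curves $w_0$ and $w_{m+1}$ collapsed at the two ends, and we write $Y(\bb,\eps)=(L,\xi_\eps)$.

\begin{theorem}[Giroux \cite{Gi}, Honda \cite{Ho}]\label{honda}
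Up to isotopy, the tight contact structures on $L$ are the $\xi_\eps$. Two of them are isotopic if and only if their signs differ by shuffles, and $\xi_\eps$ is universally tight if and only if $\eps$ is constant.
\end{theorem}

The Heegaard torus of a lens space is unique up to isotopy \cite{Bon}. A diffeomorphism that respects Heegaard tori takes meridians to meridians, and hence the minimal path to the minimal path. So every diffeomorphism $Y(\bb,\eps)\to Y(\bb',\eps')$, where all $b_j,b'_j\geq2$, is isotopic to the identity of $L$ after the layering of the target is suitably relabeled. Recall that $\overline\bb=\bb$ if and only if $q^2\equiv1\pmod p$.

Because the path is minimal, $K_\pm$ have maximal Thurston--Bennequin invariant in their knot types. Thus Min's classification of Legendrian rational unknots takes the following form.

\begin{theorem}[Min \cite{Min}; Eliashberg--Fraser \cite{EF} for $S^3$]\label{min}
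Suppose that all $b_j\geq2$ or that $\bb=(1)$. Every Legendrian knot in $Y(\bb,\eps)$ that is a core of a genus one Heegaard splitting is Legendrian isotopic, as an unoriented knot, to $K_-$, to $K_+$, or to an iterated stabilization of one of them.
\end{theorem}

\subsection{Known results on fillings}\label{known}
We begin with the universally tight case.

\begin{theorem}[Lisca \cite{Li}, Bhupal--Ono \cite{BO}]\label{lisca}
Every minimal filling of a universally tight structure on $L$ is diffeomorphic to $W_\bn$ for some $\bn\in\BZ_{p,q}$, and its diffeomorphism type determines it up to deformation equivalence.
\end{theorem}

Tight lens spaces are supported by planar open books \cite{Sch}. In particular, a symplectic manifold with convex boundary that has one of them as a boundary component has connected boundary \cite{Et}. The next theorem also applies to them.

\begin{theorem}[Wendl \cite{We}, Lisi--Van Horn-Morris--Wendl \cite{LVW1,LVW2}]\label{wendl}
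Let $(W,\omega)$ be a minimal filling of a contact manifold $Y$ with a given planar supporting open book.
\begin{enumerate}
\item After adding a collar, $W$ has an allowable symplectic Lefschetz fibration over the disk that induces the given open book. The fibration determines $\omega$ up to deformation, and $\omega$ can be deformed to a Stein structure.
\item Two Stein structures on $W$ whose symplectic forms are homotopic through fillings to $\omega$ are Stein homotopic. The same holds for Liouville structures.
\item The completion $\widehat W$ has a compatible almost complex structure $J$ and a continuous map $\Pi\colon\widehat W\to\R^2$ whose fibers are properly embedded $J$--holomorphic curves with no compact irreducible component. Finitely many fibers have a node, and $\Pi$ is a smooth submersion away from these fibers. Outside a compact set, $\widehat W$ is $[0,\infty)\times Y$ with $\omega=d(e^s\alpha)$ for a contact form $\alpha$. There $J$ is $s$--invariant, preserves $\ker\alpha$, and takes $\partial_s$ to the Reeb field.
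\end{enumerate}
\end{theorem}

Part (3) is the foliation from which the fibration in (1) is made; see \cite[Sections~3 and~4]{We} and \cite[Lecture~5]{We2}. Part (2) is from \cite{LVW2}.

\begin{lemma}\label{s1s2}
Every contactomorphism between the boundaries of two minimal fillings of the tight $S^1\times S^2$ extends to a deformation equivalence.
\end{lemma}
\begin{proof}
On the first boundary take the open book with annular page and trivial monodromy, and on the second take its image. The identity of the annulus is not a nonempty product of positive Dehn twists. So both Lefschetz fibrations given by Theorem~\ref{wendl}(1) are trivial, and the boundary map extends to an isomorphism between them. This isomorphism is a deformation equivalence by the same theorem.
\end{proof}

Given two Legendrian knots in the boundary of a filling, one can attach a symplectic \emph{round $1$--handle} along them. This amounts to attaching a Weinstein $1$--handle and then a Weinstein $2$--handle along their connected sum. On the boundary it removes standard neighborhoods of the knots and glues the two resulting tori, matching meridians and dividing curves. We state Menke's theorem for our layerings.

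\begin{theorem}[Christian--Menke \cite{CM}]\label{menke}
Let $W$ be an exact filling of $Y(\bb,\eps)$, and suppose $\eps_{j-1}\neq\eps_j$. Then for some $0<k<b_j$ the following holds. Cut along $T_j$ and glue in two standard Legendrian neighborhoods with meridian $kw_j-w_{j-1}$. The resulting contact manifold has an exact filling, possibly disconnected, from which $W$ is recovered up to deformation by attaching a round $1$--handle along the two Legendrian cores.
\end{theorem}

\subsection{Model fillings}\label{models}
In this subsection $\bn$ is any null sequence and $\eps$ is any sign sequence compatible with it. In the layering of $Y(\bn,\eps)$ we have $r_j=\det(u_0,u_j)$ and $u_{m+1}=-u_0$.

\begin{lemma}\label{null}
$Y(\bn,\eps)$ is the tight $S^1\times S^2$.
\end{lemma}
\begin{proof}
Suppose some $r_j>1$, and choose $j$ with $r_j$ largest. Then $1<j<m$. Since $r_{j\pm1}$ are coprime to $r_j$, they are smaller than $r_j$, and so $n_j=1$. Compatibility gives $\eps_{j-1}=\eps_j$, and we apply (L1). If instead all $r_j=1$ and $m>1$, then $n_m=1$ and we apply (L2). Both moves leave the remaining $r_i$ unchanged and preserve compatibility, so we eventually reach $Y((0))$.
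\end{proof}

Now let $\bd\in\Z_{\geq0}^m$. For each $j$ take $d_j$ parallel copies of $T_j$ in an invariant neighborhood, and choose a Legendrian divide on each copy, oriented as $u_j$. The \emph{model} $W(\bn,\bd,\eps)$ is the Stein domain obtained by identifying $Y(\bn,\eps)$ with $\partial(S^1\times D^3)$ and attaching $2$--handles along this link. By (L4) its boundary is $Y(\bn+\bd,\eps)$.

By Lemma~\ref{s1s2}, the identification with $\partial(S^1\times D^3)$ does not matter. Neither does the choice of divides, because the two divides of $T_j$ are joined in an adjacent layer by an annulus foliated by Legendrian curves, along which the link can be slid. To see this annulus, write a standard neighborhood as $\{y^2+z^2\leq1\}$ in $(S^1\times\R^2,dz-y\,dx)$. The annulus is $\{y=0\}$. One stabilization of the core can be drawn in $\{y>0\}$ and the other in $\{y<0\}$, so the annulus also lies in a basic slice of either sign.

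It follows that relabeling gives presentations of the same Stein domain as $W(\bn,\bd,-\eps)$ and as $W(\overline\bn,\overline\bd,-\overline\eps)$. The first reverses the orientations of the attaching circles, and the second preserves them.

Smoothly, the handles are attached along the torus knots $u_j$ with framing one less than the torus framing. So the smooth manifold does not depend on $\eps$. When $\bn+\bd=\bb$ it is Lisca's $W_\bn$, by \cite[Section~2.8]{ER}, and the layering identifies its boundary with $L$.

\begin{lemma}\label{shuffle}
If $\bn\in\BZ_{p,q}(\eps)$ and $\eps'$ is a shuffle of $\eps$, then $\bn\in\BZ_{p,q}(\eps')$, and $W(\bn,\bb-\bn,\eps)$ and $W(\bn,\bb-\bn,\eps')$ are equivalent rel $L$.
\end{lemma}
\begin{proof}
Suppose $b_j=2$ and $\eps_{j-1}\neq\eps_j$. Then $r_j=1$, so $2\geq n_j=r_{j-1}+r_{j+1}$. Hence $n_j=2$, $d_j=0$ and $r_{j\pm1}=1$. Thus $\bn$ is compatible with $\eps'$. No handle is attached at $T_j$, so (L3) changes the layering of $S^1\times S^2$ without changing the link.
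\end{proof}

\begin{lemma}\label{reduce}
Every model with $\bd\neq0$ has a presentation in which either all $n_j+d_j\geq2$ or $\bn+\bd=(1)$.
\end{lemma}
\begin{proof}
If $m>1$, then all $n_j\geq1$, so $n_j+d_j=1$ forces $n_j=1$ and $d_j=0$. If $j$ is $1$ or $m$, forget $T_j$ by (L2). Otherwise $r_j=r_{j-1}+r_{j+1}>1$, so $\eps_{j-1}=\eps_j$, and we forget $T_j$ by (L1). The link is unchanged and $m$ decreases.
\end{proof}

\subsection{The homology of the models}\label{homology}
Let $P$ be the linear plumbing of spheres $C_1,\ldots,C_m$ with squares $-b_1,\ldots,-b_m$, so that $\partial P=-L$. For $\bn\in\BZ_{p,q}$ set $X_\bn=W_\bn\cup_LP$. Lattice embeddings of this kind were used by Lisca \cite{Li} to distinguish the $W_\bn$, and a version relative to the boundary is due to N\'emethi and Popescu-Pampu \cite{NP}. We need the following explicit form.

Start with the sphere $S^2\times\{0\}$ in $S^2\times D^2$. Perform the blowups that reverse the steps in the proof of Lemma~\ref{null}, obtaining a chain of spheres with squares $-n_j$. Each blowup corresponds to a triple $t=(i,j,k)$ with $1\leq i<j<k\leq m+1$ and $u_j=u_i+u_k$. It creates the $j$th sphere, and we call its exceptional class $e_t$. Next blow up $d_j$ points on the $j$th sphere, with exceptional classes $f_{j,s}$. The chain now has neighborhood $P$. Finally, close up the manifold with $S^1\times D^3$.

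The complement of $P$ is $S^1\times D^3$ with $2$--handles attached along the meridians of the original chain, as in Lisca's diagram for $W_\bn$. The spheres $f_{j,s}$ meet this complement in the cocores. So the closed manifold is $X_\bn$, and it is a blowup of $S^4$. The classes $e_t$ and $f_{j,s}$ form an orthogonal basis of $H_2(X_\bn)$, each of square $-1$. Put $c_t=\one_j-\one_i-\one_k\in\Z^m$, where $\one_{m+1}=0$. Then
\begin{equation}\label{classes}
C_l=\sum_tc_t(l)\,e_t-\sum_sf_{l,s}.
\end{equation}
The group $H_2(W_\bn)$ embeds in $H_2(X_\bn)$ and is orthogonal to the $C_l$. Up to sign, the coefficient of $f_{j,s}$ in a class is its multiplicity over the corresponding handle. No basis vector is orthogonal to all the $C_l$, so $H_2(W_\bn)$ has no class of square $-1$. Thus every symplectic form on $W_\bn$ is minimal.

\begin{lemma}\label{lattice}
Let $\bn,\bn'\in\BZ_{p,q}$, and let $g\colon W_\bn\to W_{\bn'}$ be a diffeomorphism rel $L$. Then $\bn=\bn'$, and $g$ acts on $H^2(W_\bn;\R)$ by an element of $S_\bd$.
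\end{lemma}
\begin{proof}
Isotope $g$ to be the identity on $L$, and extend it by the identity over $P$. The induced isometry takes basis vectors to basis vectors up to sign, and it preserves intersection numbers with $C_1,\ldots,C_m$. By \eqref{classes} these numbers form the vector $\one_j$ for $f_{j,s}$ and the vector $-c_t$ for $e_t$. Each $c_t$ has at least two nonzero entries, and different $c_t$ have different supports. So for each $j$ the classes $f_{j,s}$ go bijectively to the classes $f'_{j,s}$. Hence $\bd=\bd'$ and $\bn=\bn'$, and the $e_t$ are fixed. Thus $g$ acts on $H_2(W_\bn)$, and dually on $H^2(W_\bn;\R)$, by an element of $S_\bd$.
\end{proof}

\section{Decomposing fillings into models}

We first show that any rational unknot in the boundary of a model can be moved to an end of the layering, and that models can be glued along their ends.

\begin{lemma}\label{cores}
Let $W$ be a model whose boundary is a lens space or $S^3$. Let $K\subset\partial W$ be a Legendrian core of a genus one Heegaard splitting. After a Legendrian isotopy of $K$, there is a presentation of $W$ as a model with $K=K_+$, and another with $K=K_-$.
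\end{lemma}
\begin{proof}
Choose a presentation as in Lemma~\ref{reduce}. By Theorem~\ref{min}, after relabeling we may assume that $K$ is obtained from $K_+$ by zero or more stabilizations inside $V_+$. This solid torus is disjoint from the attaching link, so it is also part of $Y(\bn,\eps)$. Refine the layering of $Y(\bn,\eps)$ by (L2), once for each stabilization, and extend $\bd$ by zeros. The new tori have classes $u_m-ku_0$ with $k\geq1$. They all have $r=1$, as does $T_m$, so the new sequence is null and is compatible with the new signs. Now $K=K_+$, and reversing the layering gives $K=K_-$.
\end{proof}

\begin{lemma}\label{glue}
Let $W'=W(\bn',\bd',\eps')$ and $W''=W(\bn'',\bd'',\eps'')$. Attaching a round $1$--handle to $W'\sqcup W''$ along $K'_+$ and $K''_-$, with either relative orientation, gives a model.
\end{lemma}
\begin{proof}
The two knots are disjoint from the attaching links, so we may attach the round handle first, to two copies of $S^1\times D^3$. Call the resulting Stein domain $X$. Its boundary is the union of $Y(\bn',\eps')\setminus V'_+$ and $Y(\bn'',\eps'')\setminus V''_-$, glued so that dividing curves and meridians match.

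Let $k$ be the length of $\bn'$. After replacing each $u''_j$ by $-u''_j$ if necessary, we have $u''_1=u'_k$. Since $\det(u''_0,u''_1)=\det(u'_k,u'_{k+1})=1$, it follows that $u''_0=-u'_{k+1}=u'_0$. Therefore $u'_{k-1}+u''_2=(n'_k+n''_1)u'_k$, and $\partial X=Y(\bn,\eps)$ with
\[
\bn=(n'_1,\ldots,n'_{k-1},n'_k+n''_1,n''_2,\ldots),\qquad\eps=(\eps',\eps'').
\]
The numbers $r_j$ for $\bn$ are those for $\bn'$ followed by those for $\bn''$, overlapping in $r_k=1$. So $\bn$ is null and compatible with $\eps$.

By Lemmas~\ref{null} and~\ref{s1s2} we may replace $X$ by $S^1\times D^3$. The two attaching links together form the link that defines $W(\bn,\bd,\eps)$, where $\bd=(d'_1,\ldots,d'_{k-1},d'_k+d''_1,d''_2,\ldots)$.
\end{proof}

\begin{proposition}\label{all}
Every minimal filling $W$ of a tight lens space or of the tight $S^3$ is deformation equivalent to a model.
\end{proposition}
\begin{proof}
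By Theorem~\ref{wendl} we may assume that $W$ is Stein. Its boundary is a rational homology sphere, so $\chi(W)=1+b_2(W)\geq1$. We induct on $\chi(W)$.

If $\partial W=S^3$, the filling is unique \cite{El}, so it is the model with $\bn=(0)$ and $\bd=(1)$. If $\partial W=Y(\bb,\eps)$ with $\eps$ constant, then every $\bn\in\BZ_{p,q}$ is compatible with $\eps$. By Theorem~\ref{lisca}, $W$ is then equivalent to some $W(\bn,\bb-\bn,\eps)$.

Otherwise $\eps_{j-1}\neq\eps_j$ for some $j$, and we apply Theorem~\ref{menke}. Cutting and filling produces two manifolds of Heegaard genus at most one. We have $\det(w_0,kw_j-w_{j-1})>0$ because $\det(w_0,w_i)$ increases with $i$. So the first manifold is a lens space or $S^3$, and by symmetry so is the second. Both are tight, since they are components of a convex boundary. Hence they are planar, and the filling given by Theorem~\ref{menke} is a disjoint union $W'\sqcup W''$ of one exact filling of each.

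A round handle does not change the Euler characteristic, so $\chi(W)=\chi(W')+\chi(W'')$. Both terms are positive, so by induction $W'$ and $W''$ are deformation equivalent to models. By Gray's theorem the attaching knots of the round handle can be carried along these deformations, and they remain Legendrian cores of genus one splittings. Lemma~\ref{cores} lets us assume that they are $K'_+$ and $K''_-$. Lemma~\ref{glue} now shows that $W$ is deformation equivalent to a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deform}]
For $\bn\in\BZ_{p,q}(\eps)$, the model $W(\bn,\bb-\bn,\eps)$ is a Stein structure on $W_\bn$ that fills $\xi_\eps$. By Lemma~\ref{lattice}, different $\bn$ give fillings that are inequivalent rel $L$.

Let $W$ be a minimal filling of $\xi_\eps$. By Proposition~\ref{all} and Lemma~\ref{reduce}, it is deformation equivalent to a model $W(\bn,\bd,\eps')$ with all $n_j+d_j\geq2$. As explained after Theorem~\ref{honda}, we can relabel this model so that $\bn+\bd=\bb$ and the equivalence is rel $L$. Then $\xi_{\eps'}$ is isotopic to $\xi_\eps$, so $\eps'$ and $\eps$ differ by shuffles. By Lemma~\ref{shuffle} we may replace $\eps'$ by $\eps$. The last assertion of the theorem follows from Theorem~\ref{wendl}(2).
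\end{proof}

\section{Fillings up to symplectomorphism}

In this section we show that every minimal filling is symplectomorphic to a perturbation of a large multiple of an exact one. We start with a standard form of Moser's theorem.

\begin{lemma}\label{moser}
Let $(W,\omega_t)$, $t\in[0,1]$, be a family of fillings with boundary $L$ and with $[\omega_t]$ constant. Then $(W,\omega_0)$ and $(W,\omega_1)$ are symplectomorphic by a map smoothly isotopic to the identity.
\end{lemma}
\begin{proof}
Choose Liouville forms near the boundary depending smoothly on $t$. By Gray's theorem the completions can be identified so that these forms agree outside a compact set. Then $\frac{d}{dt}\omega_t$ is exact and compactly supported. It has a compactly supported primitive because $H^1(L;\R)=0$, and Moser's argument applies.
\end{proof}

Let $(W,\lambda)$ be a Liouville domain with boundary $L$, and let $\ba\in H^2(W;\R)$. Since $H^2(L;\R)=0$, the class $\ba$ is represented by a closed form $\eta$ supported in the interior. For large $N$ the form $N\,d\lambda+\eta$ makes $W$ a filling with class $\ba$, which we denote by $W[\lambda,\ba]$. By Lemma~\ref{moser}, its symplectomorphism class rel $L$ is independent of $\eta$ and of the large constant $N$, and it is unchanged by Liouville homotopies of $\lambda$.

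\begin{proposition}\label{exactify}
Every minimal filling $(W,\omega)$ of $L$ is symplectomorphic rel $L$ to $W[\lambda,[\omega]]$ for some Liouville form $\lambda$ on $W$.
\end{proposition}
\begin{proof}
Take $J$ and $\Pi$ from Theorem~\ref{wendl}(3). Let $Q\subset\widehat W$ be the compact domain bounded by $\{3\}\times L$. It has the same completion as $W$, so we may work with $Q$.

We first find an exact form that tames $J$ on $Q$. A fiber $\Pi^{-1}(z)$ has no compact irreducible component. So its intersection with $Q$ has a neighborhood that retracts onto a graph, and $\omega$ is exact on this neighborhood. By compactness we can cover $\Pi(Q)$ by finitely many disks $D_i$ such that $\omega=d\beta_i$ near $\Pi^{-1}(D_i)\cap Q$. Choose a subordinate partition of unity $\rho_i$ that is locally constant on a neighborhood $O$ of the images of the nodal fibers. The smooth form
\[
\beta_0=\sum_i(\rho_i\circ\Pi)\,\beta_i
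\]
satisfies $d\beta_0=\omega$ over $O$ and on all planes tangent to the fibers.

Orient $\R^2$ by the complex orientation normal to the fibers. Choose a $1$--form $\mu$ on $\R^2$ that vanishes near the images of the nodal fibers, with $d\mu\geq0$ everywhere and $d\mu>0$ outside $O$. The fibers are $J$--holomorphic, so $\Pi^*d\mu(v,Jv)\geq0$ for every tangent vector $v\neq0$. Equality holds only if $v$ is tangent to a fiber or lies over $O$, and in those cases $d\beta_0(v,Jv)>0$. By compactness, for a large constant $A$ the form $\beta=\beta_0+A\,\Pi^*\mu$ has $d\beta$ taming $J$ on $Q$.

Next we make this form standard near $\partial Q$. Let $\chi$ be a cutoff function that is $1$ outside $\{s>1\}$ and $0$ on $\{s\geq2\}$. Let $h(s)$ vanish for $s\leq0$, have $h'>0$ for $s>0$, and equal $e^s$ for $s\geq1$. Extend $h\alpha$ by zero over $Q$. The form $d(h\alpha)=h'\,ds\wedge\alpha+h\,d\alpha$ is nonnegative on complex lines, and it tames $J$ where $s>0$. So for large $B$ the form
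\[
\lambda=\chi\beta+Bh\alpha
\]
has $d\lambda$ taming $J$ on all of $Q$. It equals $Be^s\alpha$ near $\partial Q$, so $(Q,\lambda)$ is a Liouville domain.

Finally, put $\eta=\omega-d(h\alpha)$, a closed form supported in the interior of $Q$. For large $N$, consider the two paths
\[
\omega+t\,d\lambda\quad(0\leq t\leq N)\qquad\text{and}\qquad N\,d\lambda+\eta+t\,d(h\alpha)\quad(0\leq t\leq1).
\]
Together they join $\omega$ to $N\,d\lambda+\eta$. All these forms tame $J$, lie in the class $[\omega]$, and are positive multiples of $d(e^s\alpha)$ near $\partial Q$. Lemma~\ref{moser} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assignment is well defined by Lemma~\ref{lattice}. Let $\lambda_\bn$ be the Liouville form of the model $W(\bn,\bb-\bn,\eps)$. The minimal filling $W_\bn[\lambda_\bn,\ba]$ is sent to $(\bn,\ba)$, so the assignment is onto. By Proposition~\ref{exactify} and the Liouville case of Theorem~\ref{deform}, every minimal filling of $\xi_\eps$ is symplectomorphic rel $L$ to some $W_\bn[\lambda_\bn,\ba]$. It remains to see that this filling depends only on the $S_\bd$--orbit of $\ba$.

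Consider two consecutive parallel attaching circles at $T_j$. We may take them to be the circles $\{y=0,\ z=z_0\}$ and $\{y=0,\ z=z_1\}$ in a chart $(S^1\times\R^2,dz-y\,dx)$. In a collar of the boundary of $S^1\times D^3$, take the product of $S^1\times\{y=0\}$ with a U-shaped arc in the $(s,z)$--plane from $z_0$ to $z_1$. This is a Lagrangian annulus, and together with the cores of the two handles it forms a Lagrangian sphere.

This sphere has square $-2$ and runs once over each of the two handles, with opposite signs. So its class in $X_\bn$ is $\pm(f_{j,s}-f_{j,s+1})$. The Dehn twist $\psi$ about it acts by reflection in this class, and thus exchanges $a_{j,s}$ and $a_{j,s+1}$. Since $\psi$ is supported in the interior and
\[
\psi^*(N\,d\lambda_\bn+\eta)=N\,d\lambda_\bn+\psi^*\eta,
\]
the fillings $W_\bn[\lambda_\bn,\ba]$ and $W_\bn[\lambda_\bn,\psi^*\ba]$ are symplectomorphic rel $L$. These transpositions generate $S_\bd$.
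\end{proof}

\section{Comparing and counting fillings}

We now prove the remaining results from the introduction.

\subsection{General results on fillings}

\begin{proof}[Proof of Corollary~\ref{unmarked}]
Two fillings are equivalent if and only if they become equivalent rel $L$ after one boundary identification is changed by a diffeomorphism of $L$. Up to isotopy, these diffeomorphisms are the relabelings that preserve $\bb$. The effect of a relabeling on a model and on the orientations of its attaching circles was described in Section~\ref{models}, and it gives the two maps in the statement. Now apply Theorems~\ref{deform} and~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torelli}]
The conditions are clearly necessary. Conversely, use $f$ to identify both boundaries with $L$, so that $W$ and $W'$ fill the same $\xi_\eps$ and $f$ is rel $L$. By Lemma~\ref{lattice} they have the same $\bn$. If $f^*[\omega']=[\omega]$, they also have the same $\ba$ modulo $S_\bd$. Now apply Theorems~\ref{deform} and~\ref{main}.
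\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic}]
By Lemma~\ref{lattice} and the description of the diffeomorphisms of $L$, the manifolds $W_\bn$ and $W_{\bn'}$ are diffeomorphic exactly when $\bn'=\bn$, or when $q^2\equiv1\pmod p$ and $\bn'=\overline\bn$. (This is also in \cite{Li}.) The first two claims now follow from Theorem~\ref{deform}.

For $L(40,11)$ we have $\bb=(2,2,3,3,2,2)$. Take
\[
\eps=(+,+,+,-,-),\qquad\bn=(2,1,3,2,2,1).
\]
The sign changes only at $j=4$, and both $\bn$ and $\overline\bn$ have $r_4=1$. So $W_\bn$ and $W_{\overline\bn}$ are diffeomorphic Stein fillings of $\xi_\eps$. Shuffles are allowed only at $j=2$ and $j=5$, and they fix $\eps$. Since $\overline\eps\neq\pm\eps$, Corollary~\ref{unmarked} shows that the two fillings are not deformation equivalent.
\end{proof}

\subsection{Lens spaces obtained by Legendrian surgery on a knot}
The obstruction we use is due to Greene.

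\begin{theorem}[Greene \cite{Gr1,Gr2}]\label{greene}
Suppose that $-p$ surgery on a knot in $S^3$ gives $L$, and let $W$ be the trace of the surgery. Write a generator $\sigma$ of $H_2(W)$ in an orthonormal basis of the negative definite lattice $H_2(W\cup_LP)$. Then $\sigma$ is a \emph{changemaker}: every integer between $0$ and $\sum|\sigma_i|$ is the sum of some of the numbers $|\sigma_i|$.
\end{theorem}

Consider a model $W(\bn,\bb-\bn,\eps)$ with exactly two $2$--handles, attached along $u=u_l$ and $v=u_{l'}$ with $l\leq l'$. Put $r(z)=\det(u_0,z)$ and
\[
x=r(u),\qquad y=r(v),\qquad\delta=\det(u,v)\geq0.
\]
The fundamental group of the model is cyclic of order $\gcd(x,y)$.

\begin{lemma}\label{change}
If $\gcd(x,y)=1$ and $x,y,\delta\geq2$, then the generator of $H_2(W_\bn)$ is not a changemaker in $H_2(X_\bn)$.
\end{lemma}
\begin{proof}
For each triple $t=(i,j,k)$ from Section~\ref{homology}, define $\kappa_t(z)=\min(\alpha,\beta)$ if $z=\alpha u_i+\beta u_k$ with $\alpha,\beta\geq0$, and $\kappa_t(z)=0$ otherwise. We claim that for $1\leq h\leq m$,
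\begin{equation}\label{euclid}
\one_h=r_h\one_1+\sum_t\kappa_t(u_h)\,c_t .
\end{equation}
At each stage of the sequence of blowups, write $u_h=\alpha u_i+\beta u_k$ with $\alpha,\beta\geq0$ and with $u_i,u_k$ consecutive among the vectors present at that stage. Record the vector $\alpha\one_i+\beta\one_k$. At the start only $u_1$ and $u_{m+1}$ are present, and the record is $r_h\one_1$. At the end it is $\one_h$. The blowup $t$ changes it by $\kappa_t(u_h)c_t$. This proves the claim.

Let $f_u$ and $f_v$ be the basis vectors corresponding to the two handles. By \eqref{classes} and \eqref{euclid}, the primitive class
\[
\sigma=yf_u-xf_v+\sum_t\sigma_te_t,\qquad\sigma_t=y\,\kappa_t(u)-x\,\kappa_t(v),
\]
is orthogonal to all the $C_h$. As $H_2(W_\bn)$ has rank one and its generator has multiplicities $\pm(y,-x)$ over the handles, $\sigma$ is that generator up to sign.

We now examine $\sigma_t$. If $\kappa_t(u)$ or $\kappa_t(v)$ vanishes, then $\sigma_t$ is divisible by $x$ or by $y$. If $u$ and $v$ both lie in the closed cone spanned by $u_i,u_j$, or both lie in the one spanned by $u_j,u_k$, then $\sigma_t$ is divisible by $\delta$, because $\kappa_t$ and $r$ are integral linear functions on that cone. In the remaining case $u$ is interior to the first cone and $v$ is interior to the second. If $k=m+1$, then $\kappa_t(v)=r(v)=y$, so $\sigma_t$ is divisible by $y$. If $k\leq m$, call $t$ \emph{exceptional}.

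The cones of two different triples either have disjoint interiors, or one lies in a half of the other. So there is at most one exceptional triple. If there is none, no coordinate of $\sigma$ is $\pm1$, and $\sigma$ is not a changemaker. Suppose there is one, and write $u=\alpha u_i+\beta u_j$ and $v=\gamma u_j+\zeta u_k$ with positive coefficients. Since $r_j=r_i+r_k\geq2$, we have $x,y\geq3$. Also $\delta=\alpha\gamma+\alpha\zeta+\beta\zeta\geq3$. So every other nonzero coordinate of $\sigma$ has absolute value at least $3$, and $1$ and $2$ cannot both be sums of the numbers $|\sigma_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
We first prove that the conditions are necessary. The trace of the surgery is a simply connected Stein filling with second Betti number $1$. By Theorem~\ref{deform} it is equivalent to a model with two $2$--handles and $\gcd(x,y)=1$. If $\delta=0$, then $x=y=1$. So Theorem~\ref{greene} and Lemma~\ref{change} show that either $\min(x,y)=1$, or $\delta=1$ and $x,y\geq2$.

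Suppose $\min(x,y)=1$. Attaching only the handle that runs once over the $1$--handle gives a Stein filling of $S^3$. The other attaching circle is then a Legendrian divide on a convex Heegaard torus in $(S^3,\xi_{std})$. Such a divide is an $(s,-t)$--torus knot with $\tb=-st$, so (1) holds.

Suppose $\delta=1$ and $x,y\geq2$. We claim that $\eps$ is constant. If $\eps_{j-1}\neq\eps_j$, then $r_j=1$. Every lattice vector strictly between $u$ and $v$ has $r\geq x+y$, so both handles lie strictly on one side of $T_j$. On the other side there is an index $i\neq j$ with $n_i=1$. Indeed, as in Lemma~\ref{null}, we can take $i$ with $r_i$ largest on that side, or the extreme index if all $r_i$ there equal $1$. Then $b_i=1$, a contradiction. So $\xi$ is universally tight.

By (L4) the meridians of the boundary are $w_0=u_0$ and $w_{m+1}=\Omega u_0$, where $\Omega=-t_ut_v$. One computes
\begin{equation}\label{omega}
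\Omega u=v,\qquad\Omega v=-u-v,
\end{equation}
so $\Omega^2+\Omega+1=0$. By \eqref{meridian} we have $\Omega u_0\equiv qu_0\pmod p$. Since $u_0$ is primitive, $p$ divides $q^2+q+1$, and (2) holds.

For the converse we only need to treat (2). The universally tight structures on $L$ are contactomorphic, so it is enough to obtain one of them.

\emph{Step 1: a filling with two handles.} Because $p$ divides $q^2+q+1$, there is an integral matrix $\Omega$ with trace $-1$ and determinant $1$ such that $\Omega w_0=pw_1-(p-q)w_0$. It makes $\Z^2$ a module of rank one over the Eisenstein integers, and this module is free. Choose a generator $u$ and put $v=\Omega u$. The quadratic form $\det(z,\Omega z)$ is definite and is positive at $w_0$, so $\det(u,v)=1$. Then \eqref{omega} holds, so $\Omega=-t_ut_v$. After multiplying $u$ by a unit we have $w_0=yu-xv$ with $y>0$ and $x\geq0$. Here $x$ and $y$ are coprime and $p=x^2+xy+y^2>1$, so $x>0$. Put $u_0=w_0$. Then $r(u)=x$ and $r(v)=y$.

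Write the tight $S^1\times S^2$ as $T^2\times[0,\pi]$ with the curves $u_0$ collapsed at both ends. Choose the contact planes to be tangent to the interval factor, with the tori $T^2\times\{t\}$ linearly foliated in a direction that turns from $u_0$ to $-u_0$. Let $\Lambda_u$ and $\Lambda_v$ be leaves in the directions $u$ and $v$. They are Legendrian divides in a layering with constant signs. By (L4), Legendrian surgery on them gives the lens space with meridians $w_0$ and $\Omega w_0$, with a universally tight structure. This is $(L,\xi)$.

\emph{Step 2: a Legendrian unknot.} Let $\theta\colon T^2\to\R/\Z$ be the linear map with $d\theta=r$. It extends to the projection $S^1\times S^2\to S^1$. The images of $\Lambda_u$ and $\Lambda_v$ in $T^2$ meet once, and their complement is an open parallelogram. On this parallelogram a lift of $\theta$ ranges over an open interval of length $x+y>1$. So the parallelogram contains a segment $\gamma$ along which $\theta$ increases by exactly $1$. Its endpoints $z_1\neq z_2$ lie on one level circle of $\theta$. Put
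\[
U=\{z_1,z_2\}\times[0,\pi].
\]
This closed curve is disjoint from $\Lambda_u\cup\Lambda_v$. It lies on a convex sphere $\{\theta=\text{const}\}$ and consists of two leaves of the characteristic foliation, joining the two elliptic points. We smooth its corners by the elliptic pivot lemma \cite{EF}. It crosses the dividing curve of the sphere twice, so it is a Legendrian unknot with $\tb=-1$.

Contact $(+1)$--surgery on $U$ therefore turns $S^1\times S^2$ into the Stein fillable $\#^2S^1\times S^2$. Let $M$ be the result of then doing Legendrian surgery on $\Lambda_u$ and $\Lambda_v$. It is Stein fillable, and it is also the result of contact $(+1)$--surgery on $U$ in $(L,\xi)$.

\emph{Step 3: $M$ is $S^3$.} Let $D\subset T^2$ be a thin open disk around $\gamma$, and let $\Sigma=T^2\setminus D$. The manifold $S^1\times S^2$ is the double of a solid torus $V$ with boundary $T^2\times\{\pi/2\}$. The knot $U$ is the double of an arc $A$ that lies in a meridian disk of $V$ and has its ends in $D$. The surgery on $U$ uses the framing given by the sphere, which is symmetric under the doubling. So the surgery produces the double of $V\setminus N(A)$.

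The arc $A$ is parallel to an arc from $z_1$ to $z_2$ in a meridian of $V$. This arc and $\gamma$ together form a longitude $\ell$, because $\theta$ increases by $1$ along $\gamma$. So $A$ is a push-in of the arc $\ell\cap\Sigma$. Choose a meridian $c\subset\Sigma$ that meets $\ell$ once. Then $V$ is $\Sigma\times[0,1]$, with $\Sigma=\Sigma\times\{0\}$, together with a $2$--handle attached along $c\times\{1\}$. The cocore of this handle is a push-in of any arc in $\Sigma$ that crosses $c$ once. So it is isotopic to $A$, keeping the ends in $D$. Hence
\[
(V\setminus N(A),\Sigma)\cong(\Sigma\times[0,1],\Sigma\times\{0\}).
\]
The double is therefore the open book with page $\Sigma$ and trivial monodromy, and parallel copies of $\Sigma$ are pages.

The knots $\Lambda_u$ and $\Lambda_v$ lie on such pages, and the surgeries on them have framing one less than the page framing. So $M$ is the open book on the punctured torus whose monodromy is the product of positive Dehn twists about two curves that meet once. This is the open book of the trefoil, and $M=S^3$.

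Since $M$ is fillable, it is $(S^3,\xi_{std})$. Legendrian surgery on a push-off of $U$ cancels the $(+1)$--surgery \cite{DG}, and so it turns $M$ into $(L,\xi)$.
\end{proof}

\end{document}
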